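\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Global convergence of Donaldson's iterations\\
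and the Berezin transform on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Donaldson's algorithm for approximating Calabi--Yau metrics by
sections of $L^p$ contracts its energy globally: each step multiplies it by at
most $p/(p+\kappa)$, where $\kappa>0$ depends neither on $p$ nor on the initial
condition. The order in $p$ is optimal. We also prove that the spectrum of the
Berezin transform at the fixed point converges, after rescaling, to the Laplace
spectrum of the Calabi--Yau metric. Both results hold on varieties with log
terminal singularities. Along the way we obtain a sharp quantum version of the
inequalities of Hersch and Bourguignon--Li--Yau. The main tools are the
uncertainty principle, the Welch bound, and a Poincar\'e inequality valid for
all semipositive forms in a cohomology class.
\end{abstract}

\tableofcontents

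\section{Introduction}

Take a projective variety $X$ with a line bundle $L$ and a probability measure
$\nu$. A Hermitian product on the sections of $L^p$ attaches a coherent state to
each point of $X$. Averaging these states over $\nu$ produces a new Hermitian
product, and one can start again. This is the iteration $\cT_\nu$ of Donaldson
\cite{D}, a standard tool for computing Ricci-flat metrics. Its fixed points,
the \emph{balanced} products, are those whose coherent states resolve the
identity. As $p\to\infty$ they approximate the K\"ahler metric with volume form
$\nu$, smoothly for smooth data \cite{W,Ke} and weakly for measures of finite
energy \cite{BBGZ}.

Ioos, Kaminker, Polterovich and Shmoish \cite{IKPS} studied the linearization of
$\cT_\nu$ at a fixed point through a Markov operator, the \emph{Berezin
transform}. They proved that the iterations converge exponentially fast, and
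that on a smooth K\"ahler manifold the eigenvalues of the Berezin transform
satisfy
\begin{equation}\label{eq-IKPS}
1-\gamma_{k,p}=\frac{\lambda_k}{4\pi p}+O(p^{-2})\;,
\end{equation}
where $\lambda_k$ are the Laplace eigenvalues. Asymptotic rates for other
versions of the iteration were found in \cite{I,IP,S}. These rates describe an
orbit once it has reached a small neighbourhood of the fixed point. They do not
bound the time it takes to get there, and \eqref{eq-IKPS} depends on Bergman
kernel expansions which require smooth data. The purpose of this paper is to
remove both restrictions for $\cT_\nu$.

Our first main result, Theorem \ref{thm-global}, concerns Donaldson's functional
$\Psi_\nu$, normalized to have minimum $0$. There is $\kappa=\kappa(L,\nu)>0$
such that
\begin{equation}\label{eq-intro}
\Psi_\nu(\cT_\nu q)\leq\frac{p}{p+\kappa}\,\Psi_\nu(q)
\end{equation}
for \emph{every} $p\geq1$ and \emph{every} Hermitian product $q$. As a
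consequence, starting at distance $R\geq 1$ from the fixed point, the algorithm
reaches accuracy $\delta\leq 1/2$ in $O(p\log(pR/\delta))$ steps. On the round
sphere one can take $\kappa=1$.

The iteration $\cT_\nu$ is a continuous form of Tyler's procedure in statistics.
Franks and Moitra \cite{FM} derived linear convergence of the latter from strong
convexity on a sublevel set. Our $\Psi_\nu$ grows linearly at infinity, so it is
not globally strongly convex. We compare its Hessian instead with that of the
function $\log\sum e^{t_j}$. Comparisons of this kind are used in optimal
transport \cite{DM} and for the Sinkhorn algorithm \cite{CDV}, a commutative
relative of $\cT_\nu$ (see \cite{B}). What makes one possible here is a
Poincar\'e inequality whose constant is the same for all semipositive forms in
$c_1(L)$, however degenerate (Proposition \ref{prop-poincare}).

\medskip

Our second main result, Theorem \ref{thm-spec}, says that the semiclassical
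spectrum of the Berezin transform is determined by its stationary measure. If the
stationary measures approach the volume form of a possibly singular K\"ahler
metric in $c_1(L)$, then \eqref{eq-IKPS} holds with remainder $o(p^{-1})$. No
convergence or regularity of the Hermitian products is assumed. In particular,
Donaldson's balanced embeddings of a log terminal Calabi--Yau variety compute the
Laplace spectrum of its singular Ricci-flat metric. The proof traps the Berezin
transform between the uncertainty principle and a dimension count. This also
provides a mechanism, asked for in \cite[Rem.\,3.12]{IKPS}, by which the leading
term of \eqref{eq-IKPS} is insensitive to the volume form used in the
quantization.

At fixed $p$ the same two inequalities bound the spectral gap from both sides
(Theorem \ref{thm-gap}). For instance, among all Berezin--Toeplitz quantizations
of $\C P^d$ with a given Planck constant, the Fubini--Study one has the largest
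gap.

Let us indicate the limits of these results. For smooth data, the remainder in
Theorem \ref{thm-spec} is weaker than the one in \eqref{eq-IKPS}. We do not
treat Donaldson's iteration for constant scalar curvature metrics.

\section{Preliminaries}\label{sec-prel}

Throughout, $X$ is a connected complex projective manifold of dimension
$d\geq1$, and $L$ is a globally generated line bundle with $v:=c_1(L)^d>0$. Put
$V_p=H^0(X,L^p)$ and $n=n_p=\dim V_p$. Then $n_p\sim vp^d/d!$, and
$cp^d\leq n_p\leq Cp^d$ for all $p\geq 1$. The letters $c,C$ denote positive
constants independent of $p$. We fix a basis of $V_1$, and write $h$ for the
associated Fubini--Study metric on $L$ and $\om_0\geq 0$ for its Chern form.

\begin{defin}
A probability measure $\nu$ on $X$ is \emph{klt} if
$$C^{-1}\prod_i|\sigma_i|^{2a_i}\,dV\leq\nu\leq C\prod_i|\sigma_i|^{2a_i}\,dV\;,$$
where $dV$ is a smooth volume form, the sections $\sigma_i$ define the
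components of a simple normal crossing divisor, and all $a_i>-1$.
\end{defin}

\begin{exam}\label{ex-CY}
Smooth volume forms of mass one are klt. Let $Y$ be a normal projective variety
with log terminal singularities, $X\to Y$ a log resolution, and $L$ the pullback
of a very ample bundle. The spaces $V_p$ are the same on $X$ and on $Y$. If
$K_Y$ is torsion, the canonical probability measure of $Y$ is klt on $X$. By
\cite{EGZ}, it is the normalized volume form of a positive current in $c_1(L)$
with bounded potentials, which is a Ricci-flat K\"ahler metric on the regular
part of $Y$.
\end{exam}

Let $q$ be a Hermitian product on $V_p$, with orthonormal basis
$s_1,\dots,s_n$. The \emph{coherent state} $F_q(x)$ is the orthogonal projector
whose kernel consists of the sections vanishing at $x$. Up to a transposition,
which plays no role below, its matrix is that of the projector of $\C^n$ onto
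$e(x)=(s_1(x),\dots,s_n(x))$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, set
$$\varphi_q=\frac1p\log\sum_j|s_j|_{h^p}^2\;,\qquad
\om_q=\om_0+dd^c\varphi_q\geq0\;.$$
Donaldson's map and functional are
$$\cT_\nu q=n\int_Xq(F_q\,\cdot\,,\cdot)\,d\nu\;,\qquad
\Psi_\nu(q)=p\int_X\varphi_q\,d\nu+\frac1n\log\det q+\mathrm{const}\;,$$
where the determinant is taken in a fixed basis.

Given a probability measure $\alpha$, we call $q$ \emph{$\alpha$-balanced} if
$n\int F_q\,d\alpha=\id$, that is, if $nF_q\,d\alpha$ is a positive operator
valued measure (POVM). For a klt measure $\nu$, the space of sections of any
globally generated line bundle carries a $\nu$-balanced product. It is unique up
to scale and minimizes the scale invariant functional $\Psi_\nu$; see
\cite{BLY,D} and \cite[Prop.\,4.6]{IKPS}. We choose the constant so that
$\min\Psi_\nu=0$.

The \emph{Berezin transform} of an $\alpha$-balanced product is
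$$(\cB f)(x)=n\int_X\tr\big(F_q(x)F_q(y)\big)f(y)\,d\alpha(y)\;.$$
It is a self-adjoint Markov operator of finite rank on the real space
$L_2(X,\alpha)$, with eigenvalues $1=\gamma_0\geq\gamma_1\geq\dots\geq0$, and
\begin{equation}\label{eq-form}
(f,f-\cB f)=\frac n2\iint\big(f(x)-f(y)\big)^2
\tr\big(F_q(x)F_q(y)\big)\,d\alpha(x)\,d\alpha(y)\;.
\end{equation}
The $L_2$-product defined by a smooth metric on $L$ and a smooth volume form is
balanced for its Bergman measure, which is klt. Thus all weighted
Berezin--Toeplitz quantizations fit into this framework.

\medskip\noindent{\bf Notation:} For a form
$\theta=\frac{i}{2\pi}\sum\theta_{j\bar k}\,dz_j\wedge d\bar z_k\geq0$ and a
$(1,0)$-vector $\xi$, put $\theta[\xi]=\sum\theta_{j\bar k}\xi_j\bar\xi_k$. For a
real function $u$, put
\begin{equation}\label{eq-dual}
|\partial u|_\theta^2=\sup_\xi\big(2\,\mathrm{Re}\,\xi(u)-\theta[\xi]\big)
\in[0,+\infty]\;.
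\end{equation}
This is the least $K$ such that $|\xi(u)|^2\leq K\theta[\xi]$ for all $\xi$. When
$\theta$ is K\"ahler it equals $|\nabla u|^2/4\pi$.

\section{Spectral gap at a fixed Planck constant}

\subsection{A two-sided bound}

Let $\kappa=\kappa(L,\nu)$ be the largest constant such that
\begin{equation}\label{eq-kappa}
\kappa\,\Var_\nu(u)\leq\int_X|\partial u|^2_\theta\,d\nu
\end{equation}
for all smooth real functions $u$ and all smooth closed semipositive forms
$\theta\in c_1(L)$.

\begin{prop}\label{prop-poincare}
If $\nu$ is klt, then $\kappa>0$.
\end{prop}

In contrast with the uniform Sobolev inequalities of \cite{GPSS}, the measure in
\eqref{eq-kappa} is kept fixed, and nothing is assumed about $\theta^d$.

\begin{thm}\label{thm-gap}
Let $\nu$ be klt, and let $M$ be a globally generated line bundle with
$m=h^0(M)\geq2$. For every $p\geq1$, the Berezin transform of the $\nu$-balanced
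product on $V_p$ satisfies
$$\frac{\kappa}{p+\kappa}\;\leq\;1-\gamma_1\;\leq\;
\frac{m}{m-1}\left(1-\frac{h^0(L^p)}{h^0(L^p\otimes M)}\right).$$
\end{thm}

\begin{exam}
For $X=\C P^d$ and $L=M=\mathcal O(1)$, the upper bound reads
$$1-\gamma_1\leq\frac{d+1}{p+d+1}\;,$$
whatever the measure. This is the gap of the Fubini--Study quantization (see
\cite{Z}, or \cite[Ex.\,3.4]{IKPS} for $d=1$). Letting $p\to\infty$ and using
\eqref{eq-IKPS}, one recovers the bound $\lambda_1\leq4\pi(d+1)$ of Hersch
\cite{H} and Bourguignon--Li--Yau \cite{BLY}.
\end{exam}

\subsection{Two inequalities for coherent states}

The first one is the Mandelstam--Tamm, or quantum Cram\'er--Rao, form of the
uncertainty principle.

\begin{lemma}\label{lem-unc}
Let $q$ be any Hermitian product on $V_p$, let $A$ be a $q$-Hermitian operator,
and put $u=\tr(AF_q)$. Then
\begin{equation}\label{eq-unc}
|\partial u|^2_{\om_q}\leq p\,\big(\tr(A^2F_q)-u^2\big)\;.
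\end{equation}
If $q$ is $\alpha$-balanced, then for all $f\in L_2(X,\alpha)$,
\begin{equation}\label{eq-unc2}
\int_X|\partial(\cB f)|^2_{\om_q}\,d\alpha\leq p\,(\cB f,f-\cB f)
\leq p\,(f,f-\cB f)\;.
\end{equation}
\end{lemma}

\begin{proof}
In a local trivialization $e$ is holomorphic and $u=\langle Ae,e\rangle/|e|^2$.
Hence $\xi(u)=\langle\xi(e),(A-u)e\rangle/|e|^2$. The vector $(A-u)e$ is
orthogonal to $e$, and its squared norm is $(\tr(A^2F_q)-u^2)|e|^2$. The
component of $\xi(e)$ orthogonal to $e$ has squared norm $p\,\om_q[\xi]\,|e|^2$.
The Cauchy--Schwarz inequality gives \eqref{eq-unc}.

Now take $A=n\int fF_q\,d\alpha$. Then $u=\cB f$ and
$\int\tr(A^2F_q)\,d\alpha=\tr(A^2)/n=(\cB f,f)$. Integrating \eqref{eq-unc} and
using $0\leq\cB\leq\id$, we get \eqref{eq-unc2}.
\end{proof}

The second one is a version of the Welch bound \cite{We} from frame theory. Let
$t=(t_1,\dots,t_m)$ be sections of a line bundle $M$ without common zeros, not
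necessarily independent. Let $G(x)$ be the projector of $\C^m$ onto $t(x)$, and
let $\theta_G=dd^c\log|t|^2\in c_1(M)$. Given an orthonormal basis $\{E_i\}$ of
the Hermitian $m\times m$ matrices, put $g_i=\tr(E_iG)$. Since
$\xi(G)=(\id-G)\,\xi(t)\,t^*/|t|^2$, we have
\begin{equation}\label{eq-gi}
\sum_ig_i(x)g_i(y)=\tr\big(G(x)G(y)\big)\;,\qquad
\sum_i|\xi(g_i)|^2=\theta_G[\xi]\;.
\end{equation}

\begin{lemma}\label{lem-welch}
For any $\alpha$-balanced product $q$ on $V_p$,
$$\sum_i(g_i,g_i-\cB g_i)\leq1-\frac{h^0(L^p)}{h^0(L^p\otimes M)}\;.$$
\end{lemma}

\begin{proof}
Put $S=\int F_q\otimes G\,d\alpha$. By \eqref{eq-gi}, the left hand side equals
$1-n\tr(S^2)$. The coordinates $s_jt_k$ of $e\otimes t$ are sections of
$L^p\otimes M$, so the rank of $S$ is at most $h^0(L^p\otimes M)$. As $S$ is
positive of trace one, $\tr(S^2)\geq1/h^0(L^p\otimes M)$.
\end{proof}

Suppose that $M$ is very ample, and let $Z\in|M|$ be smooth. Then
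$h^0(L^p\otimes M)-h^0(L^p)\leq h^0(Z,L^p\otimes M)$. The asymptotic
Riemann--Roch theorem for the nef bundle $L|_Z$ \cite[\S\,1.4]{La} gives
\begin{equation}\label{eq-RR}
\limsup_{p\to\infty}\;p\left(1-\frac{h^0(L^p)}{h^0(L^p\otimes M)}\right)
\leq\frac dv\;c_1(M)\,c_1(L)^{d-1}\;.
\end{equation}

\subsection{The Poincar\'e inequality}\label{subsec-poincare}

Near each point of $X$, choose \emph{rational} functions $z_1,\dots,z_d$ which
form local coordinates centered at this point, and such that the components of
the divisor of $\nu$ through it are coordinate hyperplanes. After rescaling, they
identify a neighbourhood with $\{|z_j|<3\}$. We may assume that on this
neighbourhood $\om_0$ has a bounded potential and $\nu$ is comparable to the
product measure
$$\mu=\prod_j|z_j|^{2b_j}\,d\lambda(z_j)\;,\qquad b_j>-1\;,$$
where $\lambda$ is the Lebesgue measure. Fix finitely many such charts whose unit
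polydiscs cover $X$.

Call a disc $\{|z-\zeta|<r\}$ \emph{admissible} if $|\zeta|\leq1$, $r\leq1$, and
either $\zeta=0$ or $r\leq|\zeta|/2$. For a product $P$ of admissible discs, let
$a(\theta,P)$ be the supremum of the $\theta$-areas of the discs obtained from
$P$ by freezing $d-1$ coordinates.

\begin{lemma}\label{lem-local}
For every such $P$, every smooth $\theta\geq0$ and every smooth $u$, with
$\mu$-average $u_P$ over $P$,
$$\int_P|u-u_P|^2\,d\mu\leq C\,a(\theta,P)\int_P|\partial u|^2_\theta\,d\mu$$
whenever the last integral is finite. The constant depends only on the $b_j$.
\end{lemma}

\begin{proof}
For an admissible disc $D$ and $b>-1$ we have
\begin{equation}\label{eq-1d}
\inf_{c\in\R}\int_D|u-c|^2|z|^{2b}\,d\lambda\leq
C_b\left(\int_D|\nabla u|\,|z|^b\,d\lambda\right)^2 .
\end{equation}
For $b=0$ this is the scale invariant Sobolev--Poincar\'e inequality in the
plane. If $r\leq|\zeta|/2$, the weight is comparable to a constant on $D$. If
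$\zeta=0$, the substitution $w=z|z|^b$ reduces \eqref{eq-1d} to the case $b=0$,
because its differential has singular values $|z|^b$ and $(1+b)|z|^b$.

On a disc in the $j$-th direction,
$|\nabla u|\leq2\,\theta_{j\bar j}^{1/2}\,|\partial u|_\theta$. By
Cauchy--Schwarz, the right hand side of \eqref{eq-1d} is at most
$C\,a(\theta,P)\int_D|\partial u|_\theta^2|z_j|^{2b_j}d\lambda$. Finally, the
variance of a function on a product of probability spaces is at most the sum of
the averages of its variances in each variable.
\end{proof}

\medskip\noindent{\bf Proof of Proposition \ref{prop-poincare}.}
Let $P$ be one of the unit polydiscs. Since the coordinates are rational, each
coordinate disc of $P$ lies in an algebraic curve $\Gamma$ which is an
irreducible component of the intersection of $X$ with $d-1$ hypersurfaces of
fixed degrees. By B\'ezout's theorem the degree of $\Gamma$ is bounded. As
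$\theta\geq0$, the area of the disc is at most
$\int_\Gamma\theta=L\cdot\Gamma\leq C$, independently of $\theta$. Lemma
\ref{lem-local} now bounds $\int_P|u-u_P|^2d\nu$ by
$C\int_X|\partial u|^2_\theta\,d\nu$. The same bound follows for
$|u_P-u_{P'}|^2$ when two of the polydiscs overlap. They cover the connected
space $X$, so \eqref{eq-kappa} holds with a positive constant. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm-gap}.}
We may assume $\gamma_1>0$ for the lower bound. Let $f$ be a normalized
eigenfunction for $\gamma_1$ with zero mean. By \eqref{eq-kappa} and
\eqref{eq-unc2}, $\kappa\gamma_1^2\leq p\gamma_1(1-\gamma_1)$, that is,
$\gamma_1\leq p/(p+\kappa)$.

For the upper bound we follow \cite{H,BLY} and let $t$ be an orthonormal basis
for the $\nu$-balanced product on $H^0(X,M)$. Take $E_0=\id/\sqrt m$. The
remaining $g_i$ have zero mean, and the sum of their squares is $1-1/m$. Hence
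the left hand side in Lemma \ref{lem-welch} is at least $(1-\gamma_1)(1-1/m)$.
\qed

\section{Global convergence of Donaldson's iterations}

Hermitian products matter only up to scale, so we compare them by
$$\dist(q,q')=\log\max_{s\neq 0}\frac{q(s,s)}{q'(s,s)}
-\log\min_{s\neq0}\frac{q(s,s)}{q'(s,s)}\;.$$

\begin{thm}\label{thm-global}
Let $\nu$ be klt, let $p\geq1$, and put $\eps=\kappa/(p+\kappa)$. For every
Hermitian product $q$ on $V_p$,
\begin{equation}\label{eq-contr}
\Psi_\nu(\cT_\nu q)\leq(1-\eps)\,\Psi_\nu(q)\;.
\end{equation}
If $q_*$ is $\nu$-balanced and $0<\delta\leq1$, then
$\dist(\cT_\nu^rq,q_*)\leq\delta$ for every integer $r\geq 0$ with
\begin{equation}\label{eq-steps}
r\geq\frac1\eps\,\log\frac{25\,n_p\dist(q,q_*)}{\eps\,\delta^2}\;.
\end{equation}
\end{thm}

\begin{exam}
Let $X=\C P^1$, $L=\mathcal O(1)$, and let $\nu$ be the round measure of area
one. A domain of area $A$ has perimeter at least $\sqrt{4\pi A(1-A)}$. By the
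coarea formula and Minkowski's inequality,
$(\int|\nabla u|\,d\nu)^2\geq4\pi\Var_\nu(u)$. For $\theta=f\nu$ with
$\int f\,d\nu=1$, we get
$$\int|\partial u|^2_\theta\,d\nu=\frac1{4\pi}\int\frac{|\nabla u|^2}{f}\,d\nu
\geq\Var_\nu(u)\;.$$
Thus $\kappa\geq1$, and each step multiplies $\Psi_\nu$ by at most $p/(p+1)$.
\end{exam}

\begin{rem}
The order of $\eps$ is optimal. By \cite[Lem.\,4.5]{IKPS}, the differential of
$\cT_\nu$ at $q_*$ has a traceless eigenvector with eigenvalue $\gamma_1$. As
$q\to q_*$ in this direction, $\Psi_\nu(\cT_\nu q)/\Psi_\nu(q)\to\gamma_1^2$.
This is at least $1-C/p$ by Theorem \ref{thm-gap} and \eqref{eq-RR}.
\end{rem}

The proof uses a lemma on convex functions. The idea of following a path along
which the gradient moves linearly is borrowed from stability estimates in optimal
transport, cf.\ \cite{DM}. Let $\Sigma$ be the open simplex of probability
vectors in $\R^n$, let $m^0$ be its barycenter, and let $H=\{\sum t_j=0\}$. For
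$m\in\Sigma$, write $\Var_m(a)=\sum m_ja_j^2-(\sum m_ja_j)^2$.

\begin{lemma}\label{lem-convex}
Let $\Lambda$ be a smooth function on $\R^n$ whose gradient $m(t)$ takes values
in $\Sigma$, with $\Lambda(0)=0$ and $m(0)=m^0$. Suppose that
$\Lambda''(t)(a,a)\geq\eps\Var_{m(t)}(a)$ for all $t,a\in\R^n$. Then for all
$t\in H$,
$$\frac1\eps\log\Big(\frac1n\sum_je^{\eps t_j}\Big)\;\leq\;\Lambda(t)\;\leq\;
-\frac1{\eps n}\sum_j\log\big(n\,m_j(t)\big)\;.$$
\end{lemma}

\begin{proof}
The Hessian is positive definite on $H$, so $m:H\to\Sigma$ is an injective local
diffeomorphism. Fix $m^1\in\Sigma$, and put $y=m^1-m^0$, $m^s=m^0+sy$ and
$\chi(s)=\sum y_j^2/m^s_j$. Let $t(s)\in H$ be the lift of the path $m^s$
starting at $0$. Since $\sum y_j=0$,
$$\eps\Var_{m^s}(\dot t)\leq\Lambda''(\dot t,\dot t)=\langle y,\dot t\rangle
\leq\Var_{m^s}(\dot t)^{1/2}\,\chi(s)^{1/2}\;.$$
Therefore $\Var_{m^s}(\dot t)\leq\chi/\eps^2$ and
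$\langle y,\dot t\rangle\leq\chi/\eps$. The first bound keeps $\dot t$ bounded,
so the lift exists on all of $[0,1]$. Put $t^1=t(1)$. As
$\langle m^0,\dot t\rangle=0$, the second bound gives
\begin{align*}
\Lambda(t^1)&=\int_0^1s\,\langle y,\dot t\rangle\,ds
\leq\frac1\eps\int_0^1s\,\chi\,ds=-\frac1{\eps n}\sum_j\log(n\,m^1_j)\;,\\
\langle m^1,t^1\rangle-\Lambda(t^1)&=\int_0^1(1-s)\langle y,\dot t\rangle\,ds
\leq\frac1\eps\int_0^1(1-s)\chi\,ds=\frac1\eps\sum_jm^1_j\log(n\,m^1_j)\;.
\end{align*}
The first line with $m^1=m(t)$ is the upper bound. By convexity, $t^1$ maximizes
$\langle m^1,\cdot\rangle-\Lambda$, so the second line yields
$\Lambda(t)\geq\langle m^1,t\rangle-\eps^{-1}\sum m^1_j\log(n\,m^1_j)$. Taking
$m^1_j$ proportional to $e^{\eps t_j}$ gives the lower bound.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm-global}.}
We first recall from \cite{D} how much is gained in one step. Put
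$\rho=\int F_q\,d\nu$, and take a $q$-orthonormal basis $s_j$ of eigenvectors of
$\rho$, with eigenvalues $\rho_j>0$. The sections $s_j/\sqrt{n\rho_j}$ are
orthonormal for $\cT_\nu q$. The functions $\pi_j=|s_j|^2/\sum_k|s_k|^2$ have
mean $\rho_j$, so by Jensen's inequality
\begin{equation}\label{eq-gain}
\Psi_\nu(\cT_\nu q)-\Psi_\nu(q)
=\int_X\log\Big(\sum_j\frac{\pi_j}{n\rho_j}\Big)d\nu+\frac1n\log\det(n\rho)
\leq\frac1n\log\det(n\rho)\;.
\end{equation}

Now change the basis: let $s_j$ be $q_*$-orthonormal and $q$-orthogonal. For
$t\in\R^n$, let $q_t$ be the product with orthonormal basis $e^{t_j/2}s_j$, and
put
$$\Lambda(t)=\int_X\log\frac{\sum_je^{t_j}|s_j|^2}{\sum_j|s_j|^2}\,d\nu\;.$$
Then $\Psi_\nu(q_t)=\Lambda(t)$ for $t\in H$. The gradient $m(t)$ of $\Lambda$ is
the diagonal of $\int F_{q_t}d\nu$, so $m(t)\in\Sigma$ and $m(0)=m^0$. Given
$a\in\R^n$, let $A$ be the diagonal operator with entries $a_j$, and put
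$u=\tr(AF_{q_t})$. A direct computation gives
$$\Lambda''(t)(a,a)=\int_X\big(\tr(A^2F_{q_t})-u^2\big)\,d\nu
=\Var_{m(t)}(a)-\Var_\nu(u)\;.$$
Apply \eqref{eq-kappa} with $\theta=\om_{q_t}$, and then \eqref{eq-unc}. We get
$\kappa\Var_\nu(u)\leq p\,\Lambda''(t)(a,a)$, and therefore
$$\Lambda''(t)(a,a)\geq\eps\Var_{m(t)}(a)\qquad\text{for all }t\in\R^n\;.$$
It is here that uniformity in $\theta$ is needed, since $\om_{q_t}$ degenerates
as $t\to\infty$.

Rescale $q$ so that $q=q_t$ with $t\in H$. By Lemma \ref{lem-convex} and
Hadamard's inequality,
$$\eps\,\Psi_\nu(q)\leq-\frac1n\sum_j\log\big(n\,m_j(t)\big)
\leq-\frac1n\log\det(n\rho)\;.$$
Together with \eqref{eq-gain}, this proves \eqref{eq-contr}.

It remains to compare $\Psi:=\Psi_\nu(q)$ with
$\dist(q,q_*)=\max t_j-\min t_j$. Clearly
$\Psi\leq\max t_j\leq\dist(q,q_*)$. Conversely, assume
$\Psi\leq\eps\delta^2/(25n)$. The lower bound in Lemma \ref{lem-convex} gives
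$$\sum_j\big(e^{\eps t_j}-1-\eps t_j\big)\leq n\big(e^{\eps\Psi}-1\big)
\leq2n\eps\Psi\leq\frac{2\eps^2\delta^2}{25}\;.$$
Since $e^x-1-x\geq\min(x^2,1)/3$, we get $t_j^2\leq6\delta^2/25$ for all $j$, and
so $\dist(q,q_*)\leq\delta$. By \eqref{eq-contr}, the assumption holds for
$\cT_\nu^rq$ when $r$ satisfies \eqref{eq-steps}. \qed

\section{Spectrum on singular varieties}

\subsection{Berezin transform vs.\ singular Laplacian}

Let $\om\in c_1(L)$ be a closed positive current with bounded local potentials,
which is a smooth K\"ahler form on the complement $X^\circ$ of a divisor. Assume
that $\nu:=\om^d/v$ is klt. This covers the Ricci-flat metrics of Example
\ref{ex-CY}, as well as singular K\"ahler--Einstein metrics of either sign on log
terminal varieties \cite{EGZ,BBEGZ}. Let $W\subset L_2(X,\nu)$ be the space of
functions with square integrable weak gradient on $(X^\circ,\om)$, and put
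$$\cQ(f)=\int_{X^\circ}|\partial f|^2_\om\,d\nu\;,\qquad f\in W\;.$$
The Laplacian $\Delta$ is the self-adjoint operator of the closed form $4\pi\cQ$.
Its spectrum $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ is discrete (cf.\
\cite{GPSS}); this also follows from the proof below.

\begin{thm}\label{thm-spec}
Let $\alpha_p=w_p\,\nu$ be probability measures such that
\begin{equation}\label{eq-hyp}
C^{-1}\leq w_p\leq C\qquad\text{and}\qquad
\liminf_{p\to\infty}\;\inf_Kw_p\geq1\quad
\text{for every compact }K\subset X^\circ\;.
\end{equation}
Let $q_p$ be $\alpha_p$-balanced products on $V_p$, and let $\gamma_{k,p}$ be the
eigenvalues of their Berezin transforms $\cB_p$. Then $\om_{q_p}\to\om$ as
currents, and for every $k$,
$$1-\gamma_{k,p}=\frac{\lambda_k}{4\pi p}+o(p^{-1})\;.$$
Normalized eigenfunctions for $\gamma_{k,p}$ form a precompact sequence in
$L_2(X,\nu)$, whose limit points are eigenfunctions of $\Delta$ for $\lambda_k$.
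\end{thm}

The main case is $\alpha_p=\nu$. It shows that on a log terminal Calabi--Yau
variety, the linearization of Donaldson's map, taken modulo scaling, has norm
$1-\lambda_1/(4\pi p)+o(p^{-1})$. For a smooth K\"ahler form $\om$, the Bergman
measures of any weighted Berezin--Toeplitz quantization satisfy \eqref{eq-hyp},
which is why the weight does not affect the leading term of \eqref{eq-IKPS}.

\subsection{Comments on the proof}

Write $\om_p=\om_{q_p}$ and
$$\cQ_p(f)=p\,(f,f-\cB_pf)_{L_2(\alpha_p)}\;.$$
The argument has two parts.
\begin{itemize}
\item[(i)] The uncertainty principle bounds $\cQ_p$ from below by the Dirichlet
form of any weak limit of $\om_p$. The Welch bound controls $\sum\cQ_p(g_i)$ from
above by an intersection number. The two are compatible only if the limit is
$\om$, and then both are asymptotic equalities. Hence $\cQ_p\to\cQ$.
\item[(ii)] Eigenfunctions might still concentrate, for instance at the singular
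set. We show that the potentials of $\om_p$ are uniformly bounded. Small discs
then have uniformly small area, and Lemma \ref{lem-local} gives compactness.
\end{itemize}
Weak convergence of $\nu$-balanced metrics is due to \cite{BBGZ}, by a
variational method. Here it is a by-product of (i). The bound in (ii) is modelled
on Ko{\l}odziej's $L_\infty$-estimate \cite{Ko}, with dimensions of spaces of
sections in place of capacities.

\subsection{Preparations}

Since $\int w_p\,d\nu=1$, assumption \eqref{eq-hyp} implies $w_p\to1$ in
$L_1(X,\nu)$. From $0\leq\cB_p\leq\id$ we get
\begin{equation}\label{eq-close}
\|f-\cB_pf\|^2_{L_2(\nu)}\leq C\,\cQ_p(f)/p\;.
\end{equation}
As $\om$ has bounded potentials, its Bedford--Taylor powers are closed and put no
mass on $X\setminus X^\circ$. In particular, for every smooth closed $(1,1)$-form
$\theta$,
\begin{equation}\label{eq-BT}
\int_{X^\circ}\tr_\om\theta\,d\nu=\frac dv\,[\theta]\,c_1(L)^{d-1}\;.
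\end{equation}
The next two facts are standard.

\begin{lemma}\label{lem-prep}
{\rm(a)} There are K\"ahler forms on $X$, with rational classes tending to
$c_1(L)$, which converge to $\om$ locally uniformly on $X^\circ$.

{\rm(b)} The space $C_c^\infty(X^\circ)$ is dense in $W$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a section defining $X\setminus X^\circ$, with
$\psi:=\log|\sigma|^2\leq-2$. Let $\eta$ be an integral K\"ahler form dominating
the curvature of the corresponding bundle.

(a) Write $\om=\om_0+dd^c\varphi$ with $\varphi\geq0$ bounded. For rational
$\delta>0$, let $\varphi_\delta$ be a regularized maximum of $\varphi+\delta\psi$
and $-2$, equal to the maximum when they differ by at least $1$. It is smooth on
$X$ and $(\om_0+\delta\eta)$-plurisubharmonic. On a given compact subset of
$X^\circ$ it equals $\varphi+\delta\psi$ for small $\delta$. Take
$\om_0+2\delta\eta+dd^c\varphi_\delta$.

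(b) For small $\delta$, the function $\psi_\delta=\log(|\sigma|^2+\delta)$
satisfies $\psi_\delta\leq-1$ and $dd^c\psi_\delta\geq-\eta$. Hence
$y_\delta=\log(-\psi_\delta)$ satisfies
$\frac i{2\pi}\partial y_\delta\wedge\bar\partial y_\delta\leq\eta-dd^cy_\delta$.
By \eqref{eq-BT} and Fatou's lemma, $y=\log(-\psi)$ has square integrable
gradient. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. The functions $\chi(y/j)\in C^\infty_c(X^\circ)$ tend to $1$ and
have energy $O(j^{-2})$. It remains to truncate $f\in W$, multiply by
$\chi(y/j)$, and mollify.
\end{proof}

\subsection{Convergence of the Dirichlet forms}

\begin{prop}\label{prop-forms}
We have $\om_p\to\om$ as currents. Furthermore,
\begin{itemize}
\item[{\rm(a)}] $\cQ_p(f)\to\cQ(f)$ for all $f\in C^1(X)$;
\item[{\rm(b)}] if along a subsequence $f_p\to f$ in $L_2(X,\nu)$ and
$\cQ_p(f_p)$ is bounded, then $f\in W$ and $\cQ(f)\leq\liminf\cQ_p(f_p)$.
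\end{itemize}
\end{prop}

\begin{proof}
Pass to a subsequence along which $\om_p$ converges to a closed positive current
$T\in c_1(L)$, and let $\tau$ be the absolutely continuous part of $T$.

\emph{Lower bound.} Let $f_p\to f$ be as in (b). By \eqref{eq-close},
$u_p:=\cB_pf_p\to f$. Let $\xi$ be a smooth $(1,0)$-vector field with compact
support $K\subset X^\circ$. By \eqref{eq-unc2} and \eqref{eq-dual},
$$\frac{\cQ_p(f_p)}{\inf_Kw_p}\geq\int_K|\partial u_p|^2_{\om_p}\,d\nu
\geq\int_X\big(2\,\mathrm{Re}\,\xi(u_p)-\om_p[\xi]\big)\,d\nu\;.$$
The measure $\nu$ is smooth on $X^\circ$, so we can integrate by parts and pass
to the limit:
\begin{equation}\label{eq-liminf}
\liminf\cQ_p(f_p)\geq-2\,\mathrm{Re}\int_Xf\diver_\nu\xi\,d\nu
-\int_XT[\xi]\,d\nu\;.
\end{equation}
In the last term, the measure coefficients of $T$ are paired with
$\xi_j\bar\xi_k$ times the density of $\nu$.

If $f\in C^1(X)$, the first term on the right is
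$2\,\mathrm{Re}\int\xi(f)\,d\nu$. In this form, \eqref{eq-liminf} extends by
approximation to bounded Borel fields $\xi$ with compact support in $X^\circ$.
Take the supremum over the fields vanishing on a Lebesgue null set which carries
$T-\tau$. We obtain
\begin{equation}\label{eq-liminf2}
\liminf\cQ_p(f)\geq\int_X|\partial f|^2_\tau\,d\nu\;,\qquad f\in C^1(X)\;.
\end{equation}

\emph{Identification of $T$.} Let $M$ be very ample, and let $G$ and $g_i$ be as
in Lemma \ref{lem-welch}, with $G$ an embedding. By \eqref{eq-gi},
$\sum_i|\partial g_i|^2_\tau=\tr_\tau\theta_G$, with the value $+\infty$ where
$\tau$ is degenerate. Combining \eqref{eq-liminf2}, Lemma \ref{lem-welch} and
\eqref{eq-RR}, we get
\begin{equation}\label{eq-sandwich}
\int_X\tr_\tau\theta_G\,d\nu\leq\sum_i\liminf\cQ_p(g_i)
\leq\limsup\sum_i\cQ_p(g_i)\leq\frac dv\,[\theta_G]\,c_1(L)^{d-1}\;.
\end{equation}
By Tian's theorem \cite{T}, every K\"ahler form in a rational class is a uniform
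limit of multiples of forms $\theta_G$. By Fatou's lemma, the inequality between
the outer terms therefore holds for all such K\"ahler forms. Apply it to the
forms $\theta$ of Lemma \ref{lem-prep}(a), and note also that
$\int\tau\wedge\theta^{d-1}\leq\int T\wedge\theta^{d-1}\to v$. In the limit,
$$\int_{X^\circ}\tr_\tau\om\,d\nu\leq d\;,\qquad
\int_{X^\circ}\tr_\om\tau\,d\nu\leq d\;.$$
But $\tr_\tau\om+\tr_\om\tau\geq2d$, with equality only where $\tau=\om$. So
$\tau=\om$ almost everywhere. The current $T-\om$ is then positive and exact,
hence zero.

It follows that the whole sequence $\om_p$ converges to $\om$. Taking the
supremum over $\xi$ in \eqref{eq-liminf} proves (b).

\emph{Upper bound.} By \eqref{eq-BT}, the outer terms of \eqref{eq-sandwich} are
now equal. In view of \eqref{eq-liminf2}, this forces $\cQ_p(g_i)\to\cQ(g_i)$ for
every $i$. As the basis $\{E_i\}$ was arbitrary, (a) holds for $\tr(EG)$ with any
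Hermitian $E$. Replacing $t$ by $t^{\otimes k}$, we get (a) for all polynomials
in the $g_i$. These are dense in $C^1(X)$, because $G$ is an embedding. For the
same reason,
$$|f(x)-f(y)|^2\leq C\|f\|^2_{C^1}\sum_i|g_i(x)-g_i(y)|^2\;,$$
so $\cQ_p(f)\leq C\|f\|^2_{C^1}$ by \eqref{eq-form}. This proves (a) in general.
\end{proof}

\subsection{A uniform bound for balanced potentials}

A klt measure has a density in $L_{r}$ for some $r>1$. By H\"older's inequality
and the positivity of Tian's $\alpha$-invariant \cite{T87}, the measures
$\alpha=\alpha_p$ satisfy
\begin{equation}\label{eq-skoda}
\int_Xe^{-c_0\psi}\,d\alpha\leq C_0\quad
\text{for all $\om_0$-plurisubharmonic $\psi$ with }\sup\psi=0\;,
\end{equation}
with constants independent of $p$.

\begin{prop}\label{prop-bound}
Given $c_0,C_0>0$, there are $C$ and $p_0$ with the following property. If
$\alpha$ satisfies \eqref{eq-skoda}, $p\geq p_0$, and $q$ is an $\alpha$-balanced
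product on $V_p$, then $\sup\varphi_q-\inf\varphi_q\leq C$.
\end{prop}

\begin{proof}
Scale $q$ so that $\varphi:=\varphi_q$ has supremum $0$. For $s\in V_p$ we have
\begin{equation}\label{eq-norms}
\|s\|_q^2=n\int_X|s|^2e^{-p\varphi}\,d\alpha\;,\qquad
|s|^2\leq e^{p\varphi}\,\|s\|_q^2\;.
\end{equation}
Put $\|s\|_0^2=n\int|s|^2d\alpha$. Choose a $q$-orthonormal basis $s_j$ which is
orthogonal for this norm, and write $\|s_j\|_0^2=e^{-p\beta_j}$. Set
$$N(t)=\frac1n\,\#\{j:\beta_j>t\}\;,\qquad
A(t)=\alpha\{\varphi<-t\}\leq C_0e^{-c_0t}\;.$$
If $\beta_j>t+1/p$, the set $\{\varphi\geq-t\}$ contributes less than $1/2$ to
the integral for $\|s_j\|_q^2=1$. Summing over these $j$ and using
$\sum|s_j|^2e^{-p\varphi}=1$, we get
\begin{equation}\label{eq-NA}
N(t+1/p)\leq2A(t)\;.
\end{equation}

We claim that there is $\delta_0>0$ such that, for $p$ large,
\begin{equation}\label{eq-DG}
0<N(t)\leq\delta_0\quad\Longrightarrow\quad
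N\big(t+2N(t)^{1/2d}\big)\leq N(t)/2\;.
\end{equation}
Put $\varrho=N(t)^{1/2d}$. Since $N(t)\geq1/n$, we have
$\varrho\geq cp^{-1/2}$. Let $l$ be the least positive integer with $n_l>nN(t)$.
Then $l\leq Cp\varrho^2$, so $l<p$ if $\delta_0$ is small.

For $x\in X$, choose $\sigma_x\in V_1$ with $|\sigma_x(x)|=\sup|\sigma_x|=1$.
This is possible because $h$ is a Fubini--Study metric. The functions
$|\sigma_x|^2$ are uniformly Lipschitz for a fixed Riemannian metric, so
$|\sigma_x|^2\geq e^{-\varrho/4}$ on the ball $U_x$ of radius $c\varrho$ about
$x$. The span of $\{s_j:\beta_j\leq t\}$ has codimension less than $n_l$. It
therefore contains a section
$$s=\sigma_x^{\,p-l}\,s'\;,\qquad s'\in V_l\;,\quad\sup|s'|=1\;,$$
and $\|s\|_q^2\leq e^{pt}\|s\|_0^2\leq ne^{pt}$. By \eqref{eq-norms}, on
$U_x\cap\{\varphi<-t-\varrho\}$ we have
$$|s'|^2\leq ne^{-3p\varrho/4}\leq e^{-p\varrho/2}$$
for $p$ large, since $p\varrho\geq c\sqrt p$. Applying \eqref{eq-skoda} to
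$\psi=l^{-1}\log|s'|^2$, we see that this set has measure at most
$C_0\exp(-c_0p\varrho/2l)\leq C_0e^{-c/\varrho}$. Cover $X$ by $C\varrho^{-2d}$
of the balls $U_x$. If $\delta_0$ is small, we get
$$A(t+\varrho)\leq C\varrho^{-2d}e^{-c/\varrho}\leq\varrho^{2d}/4=N(t)/4\;.$$
Since $\varrho\geq1/p$, claim \eqref{eq-DG} follows from \eqref{eq-NA}.

By \eqref{eq-NA} again, $N(t_0)\leq\delta_0$ for some $t_0$ independent of $p$.
The function $nN$ takes integer values, so iterating \eqref{eq-DG} gives
$N(t_1)=0$ for
$$t_1=t_0+2\sum_{i\geq0}(2^{-i}\delta_0)^{1/2d}\;.$$
Hence $\|\sigma_x^p\|^2_q\leq ne^{pt_1}$ for every $x$, and \eqref{eq-norms}
yields $\varphi(x)\geq-t_1-p^{-1}\log n$.
\end{proof}

\subsection{Spectrum}

\begin{lemma}\label{lem-compact}
If $\|f_p\|_{L_2(\nu)}$ and $\cQ_p(f_p)$ are bounded along a sequence
$p\to\infty$, then $\{f_p\}$ is precompact in $L_2(X,\nu)$.
\end{lemma}

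\begin{proof}
By \eqref{eq-close}, it suffices to treat $u_p=\cB_pf_p$. These functions satisfy
$\int|\partial u_p|^2_{\om_p}d\nu\leq C$ by \eqref{eq-unc2}.

Fix a small $r>0$. Cover the unit disc by $\{|z|<r\}$ and by the discs of radius
$r/2$ centered at the points of a maximal $r/2$-separated subset of
$\{r\leq|z|\leq1\}$. These discs are admissible. Taking products in the charts of
Section \ref{subsec-poincare}, we get a finite cover of $X$ by polydiscs $P$, with
multiplicity bounded independently of $r$.

By Proposition \ref{prop-bound}, the forms $\om_p$ have uniformly bounded
potentials in these charts. Jensen's formula on concentric discs of radii $r$ and
$1$ gives $a(\om_p,P)\leq C/\log(1/r)$. By Lemma \ref{lem-local},
$$\sum_P\int_P|u_p-(u_p)_P|^2\,d\nu\leq\frac{C}{\log(1/r)}\;.$$
So the bounded sequence $u_p$ lies within $C/\sqrt{\log(1/r)}$ of the
finite-dimensional space of step functions of a partition subordinate to the
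cover. As $r$ is arbitrary, the sequence is totally bounded.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm-spec}.}
We first check that the embedding $W\subset L_2(X,\nu)$ is compact. By Lemma
\ref{lem-prep}(b), it is enough to consider a sequence
$f_j\in C_c^\infty(X^\circ)$ which is bounded in $W$. By Proposition
\ref{prop-forms}(a), there are $p_j\to\infty$ with
$\cQ_{p_j}(f_j)\leq\cQ(f_j)+1$, and Lemma \ref{lem-compact} applies. Thus $\cQ$
has discrete spectrum $\ell_k=\lambda_k/4\pi$.

Put $\ell_{k,p}=p(1-\gamma_{k,p})$. On any finite-dimensional subspace of
$C_c^\infty(X^\circ)$, the forms $\cQ_p$ and the norms of $L_2(X,\alpha_p)$
converge to $\cQ$ and to the norm of $L_2(X,\nu)$. By the min-max principle and
Lemma \ref{lem-prep}(b), $\limsup\ell_{k,p}\leq\ell_k$.

Conversely, let $f_{0,p},\dots,f_{k,p}$ be orthonormal eigenfunctions of $\cB_p$
for $\gamma_{0,p},\dots,\gamma_{k,p}$. By Lemma \ref{lem-compact}, any
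subsequence has a further subsequence along which $f_{j,p}\to f_j$ in
$L_2(X,\nu)$ for all $j\leq k$. The $f_j$ are orthonormal, since $w_p$ is bounded
and tends to $1$ in $L_1$. By Proposition \ref{prop-forms}(b), every unit vector
$f$ in their span satisfies $\cQ(f)\leq\liminf\ell_{k,p}$. Hence
$\ell_k\leq\liminf\ell_{k,p}$, and so $\ell_{k,p}\to\ell_k$.

Finally, the $f_j$ are orthonormal and $\cQ(f_j)\leq\ell_j$ for every $j$. By
induction on $j$ and the variational principle, $f_j$ is an eigenfunction of
$\Delta$ for $\lambda_j$. \qed

\begin{rem}
Assumption \eqref{eq-hyp} allows the measure to depend on the product. Let $Y$ be
a log terminal Fano variety with a K\"ahler--Einstein metric $\om$, and let $L$
be the pullback of a very ample multiple $-mK_Y$. An \emph{anticanonically
balanced} product $q_p$ is balanced for the probability measure $\alpha_p$
proportional to $e^{-\varphi_{q_p}/m}\nu_0$, where $\nu_0$ is the klt measure
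defined by $h$. Suppose that such products exist and that $\om_{q_p}\to\om$ as
currents. Normalize $\sup\varphi_{q_p}=0$. The limit potential is bounded, so by
\cite{DK} the functions $e^{-\varphi_{q_p}}$ are bounded in every $L_r$. Thus
\eqref{eq-skoda} holds uniformly, and Proposition \ref{prop-bound} gives the
first half of \eqref{eq-hyp}. Hartogs' lemma gives the second half. Hence Theorem
\ref{thm-spec} applies in this case too.
\end{rem}

\end{document}
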